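\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\spr}{\mathcal{B}_e}
\newcommand{\fix}{\mathcal{B}_e^{gr}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\RHom}{RHom}
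\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{Exceptional collections and finite models of\\
four-row Springer fibers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e$ be a nilpotent element of a symplectic or orthogonal Lie algebra, with reductive centralizer $Q_e$. Let $\fix$ be the fixed locus of the Jacobson--Morozov torus in the Springer fiber of $e$. Hoang proved that if $e$ has at most four Jordan blocks, then $D^b(\fix)$ has a full exceptional collection permuted by $Q_e$, and that its objects form the centrally extended set $Y_e$ attached to $e$ by the noncommutative Springer resolution. We give a short proof, uniform in types B, C and D. The collection is constructed by changing one member of a partial flag at a time, and the necessary geometry fits in a table with six rows. The identification with $Y_e$ rests on the Krull--Schmidt theorem.
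\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Springer fibers and their fixed point loci}\label{setting}

We work over $\bC$. Varieties are reduced, and may be disconnected or empty. Let $V_\lambda$ be a $d$-dimensional vector space with a nondegenerate symmetric or alternating form $\langle\,,\rangle$, and let $G$ be its isometry group. Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ in the Lie algebra of $G$. Let $\lambda$ be the Jordan type of $e$, and let $V_i\subset V_\lambda$ be the $i$-eigenspace of $h$.

The centralizer $Q_e=C_G(e,h,f)$ is a product of orthogonal and symplectic groups \cite[Section 6.1]{CM}. Choose orthonormal bases for the orthogonal factors, and let $A_e\subset Q_e$ be the group of diagonal sign matrices in these factors. Then $Q_e=Q_e^\circ A_e$.

The Springer fiber $\spr$ is the variety of $e$-stable complete flags $U^0\subset\dots\subset U^d=V_\lambda$ with $(U^r)^\perp=U^{d-r}$. As in \cite{Ho}, both families of such flags are included in type D. Let $\fix\subset\spr$ be the fixed locus of the torus $T_e=\{t^h\}$. A flag in $\fix$ has a \emph{type} $\alpha=(p_1,\dots,p_d)$, where $p_r$ is the weight of $U^r/U^{r-1}$. The flags of type $\alpha$ form an open and closed $Q_e$-stable subvariety $X_\alpha$. We only consider types for which $X_\alpha$ is nonempty.

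\subsection{The finite set $Y_e$ and finite models}\label{models}

Let $Q$ be a reductive group. A \emph{centrally extended $Q$-set} \cite{BO} is a finite $Q$-set $Y$ with an algebraic central extension of its action groupoid by $\bC^\times$. Up to isomorphism, an orbit is described by the stabilizer $Q_y$ of a point and a central extension $\tilde Q_y$ of $Q_y$ by $\bC^\times$. For a closed subgroup $\Gamma\subset Q$, let $\Sh^\Gamma(Y)$ be the category of sheaves of finite dimensional vector spaces on $Y$ that are equivariant for the extension restricted to $\Gamma$, with $\bC^\times$ acting by weight $1$. For a variety, $K_*^\Gamma$ denotes the K-theory of equivariant coherent sheaves.

\begin{defin}[{\cite[Section 3.1]{Ho}}]\label{finite model}
A centrally extended $Q$-set $Y$ is a \emph{$Q$-finite model} of a $Q$-variety $X$ if there are isomorphisms $K_0^\Gamma(X)\cong K_0(\Sh^\Gamma(Y))$, for all closed subgroups $\Gamma\subset Q$, which commute with restriction to smaller subgroups and with the action of the normalizer of $\Gamma$.
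\end{defin}

The isomorphisms constructed below are also linear over the representation ring of $\Gamma$, while the proof of uniqueness does not use linearity. So it does not matter whether this is added to the definition.

The main example comes from the Springer resolution $\tilde\cN\to\cN$. Bezrukavnikov and Mirkovi\'c \cite[Sections 1.5, 1.6]{BM} construct a tilting generator $\cT$ on $\tilde\cN$, which we take to be $G$-equivariant.\footnote{In the orthogonal case, tensor the summands that are only $\mathrm{Spin}$-equivariant with a spin representation. In type D, also transport the bundle to the second component of $\tilde\cN$.} The algebra $\cA=\End(\cT)^{op}$ is finite over $\cO(\cN)$, and for every closed $\Gamma\subset G$ we have an $\cO(\cN)$-linear equivalence
\begin{equation}\label{BM}
\RHom(\cT,-):D^b(\Coh^\Gamma(\tilde\cN))\xrightarrow{\ \sim\ }D^b(\cA\text{-mod}^\Gamma).
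\end{equation}
Let $Y_e$ be the set of simple modules over the fiber $\cA_e$ of $\cA$ at $e$. Each of them is a projective representation of its stabilizer in $Q_e$. This makes $Y_e$ a centrally extended set, in such a way that $\Sh^\Gamma(Y_e)$ is the category of $\Gamma$-equivariant modules over $\cA_e/\operatorname{rad}\cA_e$. The same set governs modular representations of the Lie algebra and the asymptotic affine Hecke algebra \cite{BM,BO,BL}. In \cite{Lu}, Lusztig conjectured that a discretization of $\spr$ can be distributed among the components of $\fix$. The main theorem of \cite{Ho} is a result in this direction, and we prove it in the following form.

\begin{thm}\label{main}
Suppose that $\lambda$ has at most four even parts and at most four odd parts. Let $Q$ be $A_e$ or $Q_e$.
\begin{enumerate}
\item Let $X$ be an $A_e$-orbit of connected components of $\fix$. Then $D^b(X)$ has a full exceptional collection whose objects are permuted by $Q_e$ up to isomorphism. The centrally extended set $Y_X$ of these objects is the unique $Q$-finite model of $X$.
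\item The set $\bigsqcup_X Y_X$ is the unique $Q$-finite model of $\fix$, and also of $\spr$. It is isomorphic to $Y_e$ as a centrally extended $Q$-set.
\end{enumerate}
\end{thm}

The theorem of \cite[Section 7.4]{Ho} is the case where $\lambda$ has at most four parts in total.

\subsection{Content of the paper}

Section \ref{sec unique} shows that finite models are unique for every $A_e$-variety and every $Q_e$-variety. In \cite{Ho}, uniqueness is obtained for four rows by listing the possible orbits, using the Springer correspondence and the simple modules of the asymptotic Hecke algebra, and then solving for their multiplicities. We reduce modulo $2$ and apply the Krull--Schmidt theorem. This adapts the classical argument that a set with an action of a $p$-group is determined by its permutation module over $\bF_p$.

Section \ref{sec compare} shows that $\spr$ and $\fix$ have the same finite models. The argument is a known one. It uses the decomposition of De Concini, Lusztig and Procesi \cite{DLP}, split by closures of graphs as in the work of Bezrukavnikov, Karpov and Krylov \cite{BKK}.

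Section \ref{sec collections} recalls three semiorthogonal decompositions of Orlov \cite{O1,O2}, and the passage from exceptional collections to equivariant K-groups due to Elagin \cite{El}. It reduces Theorem \ref{main} to a geometric statement, Theorem \ref{geometric}.

Section \ref{sec geometry} proves that statement, and contains the main simplification. We keep two ideas from \cite[Section 8]{Ho}: to describe $X_\alpha$ by a flag in each weight space, and to build it from small quadrics by projective bundles and blow-ups. Relations of the latter kind between the varieties $X_\alpha$ go back to \cite[Section 2]{DLP}. The induction in \cite{Ho} removes a whole weight space at each step. This leads to an $8\times12$ list of patterns in $\alpha$, followed by an appendix of base cases. We instead regard $X_\alpha$ as a general fiber of a variety over a partial flag variety, and change one member of the flag at a time, in the manner of Bott and Samelson. A short list of incidence varieties is closed under these steps (Proposition \ref{stable}), so the tuple $\alpha$ never has to be examined. We allow one construction that \cite{Ho} does not use, namely Cayley's trick. Thus we do not reprove the auxiliary result of \cite{Ho} that projective bundles and blow-ups alone suffice.

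Section \ref{sec general} says what remains valid for general $e$. No result of \cite{Ho} is used in the proofs.

\section{Schur multipliers and the uniqueness of finite models}\label{sec unique}

In this section $Q$ is any product of orthogonal and symplectic groups, and $A\subset Q$ is the group of diagonal sign matrices in the orthogonal factors. This covers $Q_e$, and it covers $A_e$, which is a product of copies of $\mathrm{O}_1$.

\subsection{Central extensions are detected on $A$}

The following lemma is proved in \cite[Section 2]{Ho} by computing all the Schur multipliers. We construct a splitting directly. A tilde denotes a preimage, or a lift, in the extension.

\begin{lem}\label{schur}
Let $Q^\circ\subset\Gamma\subset Q$ and $B=A\cap\Gamma$. If $\tilde\Gamma$ is a central extension of $\Gamma$ by $\bC^\times$ in which $\tilde B$ is commutative, then $\tilde\Gamma$ splits.
\end{lem}

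\begin{proof}
Note that $\tilde\Gamma=\tilde\Gamma^\circ\tilde B$. For each factor $C=\SO_m$ or $\mathrm{Sp}_{2m}$ of $Q^\circ$, we find a normal subgroup $C'\subset\tilde\Gamma$ mapping isomorphically to $C$.

If $C$ is semisimple, put $C'=[\tilde C,\tilde C]$. This is a connected finite cover of $C$. If the cover is nontrivial, it is $\mathrm{Spin}_m\to\SO_m$ with $m\geqslant3$. This is impossible, because the lifts of $\diag(-1,-1,1,\dots,1)$ and $\diag(1,-1,-1,1,\dots,1)$ to $\mathrm{Spin}_m$ do not commute.

If $C=\SO_2$, then $\tilde C$ is a normal torus, so it is centralized by $\tilde\Gamma^\circ$. Each $b\in B$ either inverts or centralizes $C$, and defines a homomorphism $\kappa_b:C\to\tilde C$, $x\mapsto\tilde b\tilde x\tilde b^{-1}\tilde x^{-1}$. It kills the element $-1$ of $C$, which lies in $B$. If some $b$ inverts $C$, then $\kappa_b$ lifts $x\mapsto x^{-2}$, so its image $C'$ maps isomorphically to $C$. This image is normalized by $\tilde B$, since $\tilde B$ commutes with $\tilde b$. If no $b$ inverts $C$, then each $\kappa_b$ is a character of $C$ with $\kappa_b^2=\kappa_{b^2}=1$, hence trivial. Then $\tilde C$ is central, and we let $C'$ be any subtorus complementary to $\bC^\times$.

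The normal subgroups $C'$ intersect trivially in pairs, so they commute, and their product maps isomorphically to $Q^\circ$. The quotient of $\tilde\Gamma$ by this product is an extension of a finite group by $\bC^\times$. It is commutative, being an image of $\tilde B$. So it has a character which is the identity on $\bC^\times$, and this character splits $\tilde\Gamma$.
\end{proof}

\subsection{Uniqueness}

\begin{pro}\label{unique}
A $Q$-variety has at most one $Q$-finite model up to isomorphism.
\end{pro}

\begin{proof}
To a centrally extended set $Y$ we attach the module $\Omega(Y)=K_0(\Sh(Y))/2=\bF_2[Y]$ over the abelian $2$-group $Q/Q^\circ$, together with the subspaces
\[
\Omega_B(Y)=\text{image of }K_0(\Sh^B(Y))\text{ in }\Omega(Y),\qquad B\subset A .
\]
By Definition \ref{finite model}, two finite models of one variety give isomorphic data. We show that these data determine $Y$.

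Finite modules with such a family of subspaces form an additive category in which idempotents split and endomorphism rings are finite. So the Krull--Schmidt theorem holds in it. The object $\Omega(Y)$ is the direct sum of the objects attached to the orbits of $Y$. Each summand is indecomposable: its space of invariants is a line, whereas every nonzero $\bF_2$-module over a $2$-group has nonzero invariants. We may therefore assume that $Y$ is a single orbit.

Since $Q/Q^\circ$ is abelian, the stabilizer $Q_y$ is the kernel of the action on $\Omega(Y)$. Let $B\subset A\cap Q_y$. The extension $\tilde B\subset\tilde Q_y$ is independent of $y$ up to isomorphism, because $A$ is abelian and transitive on $Y$. If $\tilde B$ is commutative, it has a character of weight $1$, and $\Omega_B(Y)=\Omega(Y)$. Otherwise its irreducible representations of weight $1$ have dimension greater than $1$ and dividing $|B|$, so $\Omega_B(Y)=0$.

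Taking $B=\langle a,b\rangle$, we recover the commutator $[\tilde a,\tilde b]\in\{\pm1\}$ for all $a,b\in A\cap Q_y$. If two extensions of $Q_y$ have the same commutators, their difference splits by Lemma \ref{schur}. Hence $\tilde Q_y$ is determined.
\end{proof}

\section{Finite models of $\spr$ and $\fix$}\label{sec compare}

Here $e$ is arbitrary, and $Q$ is $A_e$ or $Q_e$. We use three results of Thomason \cite{Th} on equivariant K-theory in all degrees. These are the localization sequence, homotopy invariance for torsors under vector bundles, and the agreement of the K-theories of vector bundles and of coherent sheaves on smooth varieties.

\begin{pro}\label{compare}
The set $Y_e$ is a $Q$-finite model of $\spr$. The varieties $\spr$ and $\fix$ have the same $Q$-finite models.
\end{pro}

\begin{proof}
Let $\Gamma\subset Q$ be closed. The equivalence \eqref{BM} matches complexes with cohomology supported on $\spr$ with complexes with cohomology supported at $e$. By d\'evissage, the Grothendieck groups of these two categories are $K_0^\Gamma(\spr)$ and $K_0(\Sh^\Gamma(Y_e))$. The identification commutes with restriction and conjugation, which gives the first statement.

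For $x\in\spr$ put $\pi(x)=\lim_{t\to0}t^hx$, and let $C_\alpha=\pi^{-1}(X_\alpha)$. The $C_\alpha$ are the intersections of $\spr$ with the orbits, on the flag variety, of the stabilizer in $G$ of the filtration $(\bigoplus_{j\geqslant i}V_j)_i$. So they are $Q$-stable, and can be ordered in such a way that each $Z_\alpha=\bigcup_{\beta\leqslant\alpha}C_\beta$ is closed. They are smooth by \cite[Section 3]{DLP}. Hence $X_\alpha=C_\alpha^{T_e}$ is smooth, and by \cite{BB} the map $\pi:C_\alpha\to X_\alpha$ is locally a product with a $T_e$-module of positive weights. The subalgebras of $\pi_*\cO_{C_\alpha}$ generated in degrees $\leqslant n$, for $n=0,1,\dots$, factor $\pi$ into equivariant torsors under vector bundles. Therefore $\pi^*:K_*^\Gamma(X_\alpha)\to K_*^\Gamma(C_\alpha)$ is an isomorphism.

Let $p$ and $q$ be the projections to $X_\alpha$ and $Z_\alpha$ from the closure of the graph of $\pi|_{C_\alpha}$ in $X_\alpha\times Z_\alpha$. The map $q$ is proper, and is an isomorphism over the open set $C_\alpha$. So $q_*p^*:K_*^\Gamma(X_\alpha)\to K_*^\Gamma(Z_\alpha)$, followed by restriction to $C_\alpha$, is $\pi^*$. Thus $q_*p^*$ splits the localization sequence for $C_\alpha\subset Z_\alpha$ in all degrees. By induction on $\alpha$, these maps add up to an isomorphism $K_0^\Gamma(\fix)\to K_0^\Gamma(\spr)$. It is given by a $Q$-stable correspondence independent of $\Gamma$, so it commutes with restriction and conjugation.
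\end{proof}

\section{Exceptional collections and finite models}\label{sec collections}

In this section $Q$ is a reductive group, and all varieties are smooth projective $Q$-varieties.

\subsection{From exceptional collections to finite models}

Recall that an ordered family $(E_y)$ in $D^b(X)$ is a full exceptional collection if it generates $D^b(X)$, if $\RHom(E_y,E_y)=\bC$, and if $\RHom(E_y,E_z)=0$ for $y>z$.

\begin{defin}
A \emph{$Q$-collection} on $X$ consists of a centrally extended $Q$-set $Y$ and a bounded complex of coherent sheaves on $Y\times X$, equivariant for the extension with weight $-1$. Its components $(E_y)_{y\in Y}$ must form a full exceptional collection, for an order in which each orbit is an interval.
\end{defin}

In particular, $Q$ permutes the $E_y$ up to isomorphism, and the class of $\tilde Q_y$ is inverse to the obstruction to making $E_y$ equivariant. So $Y$ is the centrally extended set that \cite{Ho} attaches to the collection. Distinct members $E_y,E_z$ of one orbit satisfy $\RHom(E_y,E_z)=0$, since $Q$ can move $z$ to the beginning of the orbit.

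The next lemma is the K-theoretic form of Elagin's theorem \cite{El}.

\begin{lem}\label{elagin}
If $(E_y)_{y\in Y}$ is a $Q$-collection on $X$, then $Y$ is a $Q$-finite model of $X$.
\end{lem}

\begin{proof}
The functor $\Psi:D^b(\Sh^\Gamma(Y))\to D^b(\Coh^\Gamma(X))$, $\xi\mapsto\bigoplus_y\xi_y\otimes E_y$, commutes with restriction and conjugation. Its right adjoint is $\Theta(\cF)=(\RHom(E_y,\cF))_y$. On $K_0$, the map $\Theta\Psi$ is unitriangular with respect to the $Q$-orbits, so $\Psi$ is injective.

Given $\cF$, take the last orbit $O\subset Y$ and replace $\cF$ by the cone of $\bigoplus_{y\in O}\RHom(E_y,\cF)\otimes E_y\to\cF$. Repeat with the other orbits in decreasing order. The final cone is right orthogonal to every $E_y$, hence zero. So $\Psi$ is surjective on $K_0$.
\end{proof}

Call a variety \emph{standard} if each of its components is a projective space (possibly a point) or $\bP^1\times\bP^1$.

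\begin{lem}\label{easy}
Standard varieties have $Q$-collections. If $X$ and $X'$ have $Q$-collections, then so do $X\times X'$ and every $Q$-stable union of components of $X$.
\end{lem}

\begin{proof}
On each component of a standard variety take $\cO,\dots,\cO(n)$ \cite{Be}, or $\cO$, $\cO(1,0)$, $\cO(0,1)$, $\cO(1,1)$. All automorphisms permute these sheaves $E_y$, and those of equal total degree are mutually orthogonal. Order them by degree and then by orbit. The isomorphisms $g_*E_y\to E_{gy}$ form a central extension of the action groupoid, and we give $Y$ the inverse extension.

On $X\times X'$ take the external tensor products, with pairs of orbits ordered lexicographically. The objects coming from one pair of orbits are mutually orthogonal, so they can be sorted into orbits. The last assertion holds because an exceptional object is supported on a single component.
\end{proof}

\subsection{Projective bundles, Cayley's trick and blow-ups}

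Let $\cE$ and $\cL$ be equivariant vector bundles of ranks $r\geqslant1$ and $1$ on a variety $S$. Consider the pairs $(x,\Pi)$, where $x\in S$ and $\Pi\subset\cE_x$ is a hyperplane.

\begin{defin}
An \emph{elementary construction} with \emph{base} $S$ produces one of the following varieties $S'\to S$.
\begin{itemize}
\item[(P)] The variety of all pairs.
\item[(C)] The pairs with $\operatorname{im}\sigma_x\subset\Pi$, for a given $\sigma:\cL\to\cE$, where $r\geqslant2$.
\item[(B)] The pairs with $\Pi\subset\ker\sigma_x$, for a given $\sigma:\cE\to\cL$.
\end{itemize}
In (C) and (B), the map $\sigma$ must be equivariant and transverse to the zero section. Its zero locus $Z$, which may be empty, is the \emph{center}. In (P) the center is empty.
\end{defin}

The variety $S'$ is smooth and projective. In case (B) it is the blow-up of $S$ along $Z$. In case (C) it is the divisor used in Cayley's trick. Elementary constructions commute with smooth base change.

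\begin{lem}\label{orlov}
If the base and the center have $Q$-collections, then so does $S'$.
\end{lem}

\begin{proof}
By Orlov's theorems, $D^b(S')$ has a semiorthogonal decomposition into copies of $D^b(S)$ and $D^b(Z)$. The numbers of copies are $(r,0)$ in case (P) and $(1,r-1)$ in case (B) \cite{O1}, and $(r-1,1)$ in case (C) \cite[Proposition 2.10]{O2}. Up to twists by the tautological line bundle $\cE/\Pi$, the category $D^b(S)$ is embedded by pullback, and $D^b(Z)$ by pullback to $Z\times_SS'$ followed by pushforward. These functors are equivariant. Apply them to the given collections and concatenate.
\end{proof}

\subsection{Main results}

Say that a variety is \emph{built from standard varieties} if it lies in the smallest class which contains the standard varieties, and which contains $S'$ whenever it contains the base and the center. The following theorem is proved in Section \ref{sec geometry}.

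\begin{thm}\label{geometric}
If $\lambda$ has at most four even parts and at most four odd parts, then each $X_\alpha$ is a product of two $Q_e$-varieties built from standard varieties.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Q_e=Q_e^\circ A_e$, the variety $X$ is a $Q_e$-stable union of components of some $X_\alpha$. By Theorem \ref{geometric} and Lemmas \ref{easy} and \ref{orlov}, it has a $Q_e$-collection. This is also an $A_e$-collection, as the two groups have the same orbits on its index set $Y_X$. By Lemma \ref{elagin}, $Y_X$ is a $Q$-finite model of $X$. Hence $\bigsqcup_XY_X$ is a $Q$-finite model of $\fix$. By Proposition \ref{compare}, both $\bigsqcup_XY_X$ and $Y_e$ are $Q$-finite models of $\spr$. Proposition \ref{unique} now gives all the uniqueness statements, and with them the isomorphism $\bigsqcup_XY_X\cong Y_e$.
\end{proof}

\section{The geometry of $\fix$}\label{sec geometry}

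The first two subsections apply to every $e$. They show how to obtain $X_\alpha$ by two simple moves. The third subsection follows these moves when there are at most four rows of each parity, and the fourth finishes the proof of Theorem \ref{geometric}.

\subsection{Setting}

Let $V$ be a $k$-dimensional space with a nondegenerate symmetric or alternating form, and let $G_V$ be its isometry group. A superscript on a member of a flag denotes its dimension. Suppose that we are given:
\begin{itemize}
\item nondegenerate subspaces $V=W_0\supseteq W_1\supseteq\dots\supseteq W_s=0$, of dimensions $w_t$;
\item nondecreasing functions $m_t:\{1,\dots,w_{t+1}\}\to\{1,\dots,w_t\}$ with $m_t(j)\geqslant j$;
\item a variety $\Sigma$ of complete flags in $V$, defined by a set of conditions $F^b\perp F^c$ with $1\leqslant b\leqslant c$ and $b+c\leqslant k$.
\end{itemize}
The associated \emph{chain variety} parametrizes the sequences $(F_t)$, where $F_t$ is a complete flag in $W_t$, such that
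\begin{equation}\label{chain}
F_0\in\Sigma,\qquad F_{t+1}^j\subset F_t^{m_t(j)}\quad\text{for all }t,j.
\end{equation}

\begin{lem}\label{product}
The variety $X_\alpha$ is a product of two chain varieties. In one of them $k$ is the number of odd parts of $\lambda$, and in the other it is the number of even parts. On each factor, $Q_e$ acts through the stabilizer in $G_V$ of the subspaces $W_t$.
\end{lem}

\begin{proof}
Let $U$ be a $T_e$-stable complete flag of type $\alpha$. The dimension of $U_i^r=U^r\cap V_i$ depends only on $\alpha$. As $r$ varies, these spaces run through a complete flag $U_i$ in $V_i$, and giving $U$ is the same as giving all the $U_i$. The condition $(U^r)^\perp=U^{d-r}$ says that $U_{-i}$ is the flag orthogonal to $U_i$. So it remains to choose the $U_i$ for $i\leqslant0$, with $U_0$ self-dual.

Stability under $e$ says that $\langle eU_i^r,U_{-i-2}^{d-r}\rangle=0$ for all $(i,r)$. Since $e$ is skew-adjoint, the conditions for $(i,r)$ and $(-i-2,d-r)$ coincide. Keeping those with $i\leqslant-1$, we get
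\[
\langle eU_{-1}^r,U_{-1}^{d-r}\rangle=0,\qquad eU_i^r\subset U_{i+2}^r\quad(i\leqslant-2).
\]
These conditions do not mix even and odd weights.

For $\epsilon\in\{0,1\}$, put $V=V_{-\epsilon}$ with the form $\langle e^\epsilon x,y\rangle$, and set $W_t=e^tV_{-\epsilon-2t}$ and $F_t=e^tU_{-\epsilon-2t}$. The map $e^i:V_{-i}\to V_i$ is bijective for $i\geqslant0$, so $e^t$ is injective on $V_{-\epsilon-2t}$ and $W_t$ is nondegenerate. The conditions of parity $\epsilon$ now take the form \eqref{chain}. Here $m_t(j)=\dim U_{i+2}^r$, where $i=-\epsilon-2t-2$ and $r$ is minimal with $\dim U_i^r=j$. The inequalities $m_t(j)\geqslant j$ and $b+c\leqslant k$ hold because $X_\alpha$ is nonempty.
\end{proof}

\subsection{Insertions and deletions}

For $\{0,k\}\subset J\subset\{0,\dots,k\}$, let $\Fl_J$ be the variety of partial flags $(F^j)_{j\in J}$ in $V$. A \emph{variety over $\Fl_J$} is a projective $G_V$-variety $S$ with an equivariant map to $\Fl_J$. We call the image of a point of $S$ its \emph{current flag}. There are two moves.
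\begin{itemize}
\item The \emph{insertion} of $l\notin J$ is the base change along $\Fl_{J\cup\{l\}}\to\Fl_J$.
\item The \emph{deletion} of $l\in J$ is allowed when $l>0$ and $l+1\in J$. It keeps the variety $S$ and regards it over $\Fl_{J\setminus\{l\}}$.
\end{itemize}
A deleted subspace leaves the current flag, but it is still part of the data parametrized by $S$.

\begin{lem}\label{moves}
Every chain variety is the fiber, over the flag $W$ formed by the $W_t$, of a variety obtained from $\Sigma$ by insertions and deletions.
\end{lem}

\begin{proof}
We construct the variety of all sequences of flags $F_t=(F_t^1\subset\dots\subset F_t^{w_t})$ in $V$ satisfying \eqref{chain}, with current flag $(F_t^{w_t})_t$. Its fiber over $W$ is the chain variety.

Suppose that $F_0,\dots,F_t$ have been constructed, and that the current flag consists of $F_t$ followed by the spaces $F_u^{w_u}$, $u<t$. For $t=0$ this describes $\Sigma$. For $j=1,\dots,w_{t+1}$ in turn, do the following. Delete, in increasing order, the $F_t^l$ with $j\leqslant l<m_t(j)$ that are still current. Now $F_{t+1}^{j-1}$ and $F_t^{m_t(j)}$ are consecutive in the current flag. If $m_t(j)>j$, insert $F_{t+1}^j$ between them. Otherwise put $F_{t+1}^j=F_t^j$.

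After the last $j$, delete the remaining $F_t^l$ with $w_{t+1}<l<w_t$ in increasing order. Whenever $F_t^l$ is deleted, $F_t^{l+1}$ is current, so all the deletions are allowed. This completes the step from $t$ to $t+1$.
\end{proof}

\subsection{The collection $\cC$}

From now on $k\leqslant4$. We use three smooth $G_V$-varieties $R$. Each carries an isotropic line $L\subset V$ and a hyperplane $H\supset L$:
\[
R_1=\{L\subset H=L^\perp\},\qquad R_2=\{L\subset P\subset H=L^\perp\},\qquad R_3=\{L\subset P\subset H\}.
\]
The first is used whenever $k\geqslant2$. The other two are used only when $k=4$ and the form is symmetric. In them, $P$ runs over the variety $\OG\cong\bP^1\sqcup\bP^1$ of isotropic planes.

\begin{defin}\label{basic}
The following varieties over $\Fl_J$ are called \emph{basic}.
\begin{enumerate}
\item $\Fl_J$ itself.
\item $S_{ij}(R)=\{L\subset F^i,\ F^j\subset H\}\subset R\times\Fl_J$, for $i,j\in J$ such that $i\leqslant j$, or $i=k$, or $j=0$. It is empty if $i=0$ or $j=k$.
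\item For $k=4$ and $1,3\in J$, the variety $N(R)$ of points of $R\times\Fl_J$ together with a plane $M$ such that $F^1+L\subset M\subset F^3\cap H$.
\item For $k=4$ and a symmetric form, $\Lambda=\{F^2\perp F^2\}\subset\Fl_J$ if $2\in J$, and the variety of complete flags $\Lambda'=\{F^2\perp F^2,\ F^1\perp F^3\}$.
\end{enumerate}
Let $\cC$ be the smallest collection of varieties over the various $\Fl_J$ with the following properties. It contains the basic varieties and the empty ones. If it contains the base $S\to\Fl_J$ and the center $Z\subset S\to\Fl_J$ of a $G_V$-equivariant elementary construction, then it contains $S'\to S\to\Fl_J$.
\end{defin}

The basic varieties are smooth. Indeed, $S_{ij}(R)$ and $N(R)$ are towers of Grassmann bundles over $R$, as one sees by choosing $F^i,F^j$, respectively $M$, first. Similarly, $\Lambda$ and $\Lambda'$ are such towers over $\OG$.

\begin{lem}\label{start}
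The variety $\Sigma$ is basic.
\end{lem}

\begin{proof}
If there are no conditions, $\Sigma$ is the whole flag variety. If all the conditions have the form $F^1\perp F^c$, take $c$ maximal. Then $\Sigma\cong S_{1c}(R_1)$, with $L=F^1$. The only other possible condition is $F^2\perp F^2$, for $k=4$. For an alternating form it is equivalent to $F^1\perp F^2$. For a symmetric form it gives $\Lambda$ or $\Lambda'$.
\end{proof}

\begin{pro}\label{stable}
The collection $\cC$ is stable under insertions and deletions.
\end{pro}

\begin{proof}
An insertion is a smooth base change, and it takes basic varieties to basic varieties. So it preserves $\cC$. A deletion does not affect elementary constructions, so it is enough to delete $l$ from a basic variety. Let $a$ be the predecessor of $l$ in $J$. Then
\[
F^a\subset F^l\subset F^{l+1}
\]
are consecutive in the current flag. We omit $R$ from the notation when it does not change.

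\textbf{Step 1.} If the defining conditions do not involve $F^l$, then $F^l/F^a$ is an arbitrary hyperplane in $F^{l+1}/F^a$. This is construction (P), with a basic base. In the following cases the result of the deletion is itself basic.
\begin{itemize}
\item $\Lambda'$ becomes $\Lambda$ if $l=1$ or $3$, since $F^3=(F^1)^\perp$. It becomes $S_{13}(R_2)$ if $l=2$, with $P=F^2$.
\item $\Lambda$, with $l=2$, becomes $S_{13}(R_3)$ if $a=1$, and $S_{43}(R_2)$ if $a=0$. In both cases $P=F^2$ and $H=F^3$.
\item $S_{ll}$, with $l=k-1$, becomes $S_{ka}$, since $F^l=H$.
\item $S_{ll}$, with $0<a<l<k-1$, occurs only for $(a,l,k)=(1,2,4)$. It becomes $N$, with $M=F^2$.
\end{itemize}

\textbf{Step 2.} The remaining cases are listed in the table below. It involves two auxiliary varieties for $k=4$, in which $M$ is again a plane:
\[
N'=\{L\subset M\subset F^3\cap H\}\ \text{ over }\Fl_{\{0,3,4\}},\qquad
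N''=\{F^1+L\subset M\subset H\}\ \text{ over }\Fl_{\{0,1,4\}}.
\]
We keep these names after inserting $2$. Each row presents the variety in the first column as an elementary construction. Except in the row for $N''$, all the varieties are regarded over $\Fl_{J\setminus\{l\}}$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
variety & type & $\Pi$ & $\sigma$ & base & center & $D$\\
\hline
$S_{lj}$, $j\neq l$ & (C) & $F^l/F^a$ & $L\to F^{l+1}/F^a$ & $S_{l+1,j}$ & $S_{aj}$ & $F^{l+1}$\\
$S_{il}$, $i\neq l$ & (B) & $F^l/F^a$ & $F^{l+1}/F^a\to V/H$ & $S_{ia}$ & $S_{i,l+1}$ & $V/F^a$\\
$S_{ll}$, $a=0$ & (B) & $F^l/L$ & $F^{l+1}/L\to V/H$ & $S_{l+1,0}$ & $S_{l+1,l+1}$ & $V/L$\\
$N''$ & (C) & $M/F^1$ & $L\to H/F^1$ & $S_{41}$ & $S_{11}$ & $H$\\
$N$, $l=1$ & (B) & $F^1$ & $F^2\to F^3/M$ & $N'$ & $S_{22}$ & $F^3$\\
$N$, $l=3$ & (C) & $F^3/F^a$ & $M/F^1\to V/F^a$ & $N''$ & $S_{22}$ or $\emptyset$ & $V/F^1$\\
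\hline
\end{tabular}
\end{center}
In each row, $\sigma$ is induced by the identity of $V$. Over a point of the base, the conditions on the one remaining subspace say exactly that $\Pi\supset\operatorname{im}\sigma$, in type (C), or that $\Pi\subset\ker\sigma$, in type (B). The center is the locus $\sigma=0$. In the last two rows this is the locus $M=F^2$, which is $S_{22}$, except that it is empty when $l=3$ and $a=1$.

In the first row we have $j>l$ or $j=0$, and in the second $i\leqslant a$ or $i=k$. Hence all the pairs of indices in the table are allowed by Definition \ref{basic}. The variety $N'$ is the case $l=2$ of the third row, and $N''$ is treated in the fourth. So the base and the center of each row are basic, or lie in $\cC$ by an earlier row and possibly an insertion.

\textbf{Step 3.} It remains to check transversality. Let $\cF$ be a tautological subbundle on a flag variety of a vector space $D$. A nonzero vector of $D$ gives a transverse section of $D/\cF$: a general vector does so by global generation, and $\mathrm{GL}(D)$ is transitive on nonzero vectors. Dually, a nonzero covector gives a transverse section of $\cF^*$.

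Now take a point of the base in any row. Let the members of the current flag that define subspaces of the subquotient $D$ in the last column vary inside $D$, and fix all the other data. This is a flag variety of $D$ which lies in the base and passes through our point. On it, $\sigma$ is the section given by a nonzero vector in type (C), and by a nonzero covector in type (B). So $\sigma$ is transverse.
\end{proof}

\subsection{Proof of Theorem \ref{geometric}}

By Lemma \ref{product}, it suffices to treat a chain variety with $k\leqslant4$, equivariantly for the stabilizer of $W$ in $G_V$. By Lemmas \ref{moves} and \ref{start} and Proposition \ref{stable}, it is the fiber $S_W$ of some $S\to\Fl_J$ in $\cC$.

The members $W^j$, $j\in J$, of the flag $W$ are nondegenerate. By Witt's theorem, such flags form one open orbit, so the orbit map $G_V\to\Fl_J$ of $W$ is smooth. The base change of any $S\to\Fl_J$ along this map is $G_V\times S_W$. Therefore passing to the fiber over $W$ preserves smoothness, transversality and elementary constructions. It remains to see that the fibers of the basic varieties are built from standard varieties.

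The fiber of $\Fl_J$ is a point. The fibers of $\Lambda$ and $\Lambda'$ are empty. The fiber of $S_{ij}(R)$ is
\[
R^{ij}=\{L\subset W^i,\ H^\perp\subset(W^j)^\perp\}\subset R .
\]
In the fiber of $N(R)$, the line $L$ is isotropic and $W^1$ is not. So $M=L+W^1$, and the fiber is $R^{31}$, defined by the same formula. We now describe the varieties $R^{ij}$.
\begin{itemize}
\item $R_1^{ij}$ is the variety of isotropic lines in the nondegenerate space $W^i\cap(W^j)^\perp$. It is empty, a projective space, or a smooth quadric of dimension at most $2$. So it is standard.
\item An isotropic line lies in exactly one isotropic plane from each component of $\OG$. So $R_2^{ij}$ consists of two copies of $R_1^{ij}$, and is standard.
\item For a nondegenerate subspace $D\subset V$, let $I(D)$ be the variety of pairs consisting of $P\in\OG$ and a line in $P\cap D$. Since $P\subset H$ means $H^\perp\subset P$, we have
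\[
R_3^{ij}=I(W^i)\times_{\OG}I((W^j)^\perp).
\]
The map $I(D)\to\OG$ is the projectivization of the tautological bundle if $\dim D=4$, and an isomorphism if $\dim D=3$. If $\dim D\leqslant2$, then $I(D)$ is finite. So $R_3^{ij}$ is obtained from $\OG$, or from a finite set, by at most two constructions (P).
\end{itemize}
This proves Theorem \ref{geometric}, and completes the proof of Theorem \ref{main}. \qed

\begin{exa}
Take $\lambda=(4,4,2)$ in type C, and the type $\alpha$ that begins with $(3,1,3,1,-1)$. Then $k=3$ and $w_1=2$. The conditions are $F_0^1\perp F_0^1$ and $F_1^1\subset F_0^2$, so $\Sigma=S_{11}(R_1)$. The moves are: delete $1$, insert $1$, delete $2$, insert $2$, delete $1$.

The first deletion gives $S_{20}$. The second gives a construction (C) of rank $2$, which is the blow-up of $S_{30}$ along $S_{10}$. The third turns the base into a $\bP^1$-bundle over $S_{30}$, and the center into $S_{20}$. The fibers of $S_{30}$ and $S_{20}$ are a conic and a pair of points. So $X_\alpha$ is a ruled surface over a conic, blown up at two points. This agrees with \cite[Section 8.5]{Ho}.
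\end{exa}

\section{Remarks on general nilpotent elements $e$}\label{sec general}

Hoang conjectures, for every $e$, that each $A_e$-orbit of components of $\fix$ has a unique finite model, and that the union of these models is $Y_e$ \cite[Sections 1.3, 6.3]{Ho}. Propositions \ref{unique} and \ref{compare} do not depend on the number of rows. They reduce this conjecture to the existence of the finite models.

Lemmas \ref{product} and \ref{moves} also hold for all $k$. However, for $k\geqslant5$ there are more varieties $\Sigma$, and deleting $l$ from $S_{ll}$ gives new varieties $\{F^a+L\subset M\subset F^{l+1}\cap H\}$. We do not know a list that replaces Definition \ref{basic} in that range.

\end{document}
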